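\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal delocalization for band or sparse matrices]{The optimal delocalization bound for eigenvectors of band or sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

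\begin{document}

\begin{abstract}
Let $H$ be an $N\times N$ Hermitian matrix with independent centered sub-Gaussian entries, each row having $W$ entries of variance $1/W$, in arbitrary positions, and zeros elsewhere. Benaych-Georges and P\'ech\'e showed that an eigenvector whose eigenvalue is not too small cannot be concentrated on $o(W/\log N)$ coordinates. We show that, as soon as $W\gg\log N$, every eigenvector has vanishing mass on every set of $o(W)$ coordinates, and we find the best possible bound at scale $W$. For $0<s<1$, the mass on any $sW$ coordinates is at most $\Phi(s)+o(1)$, where $\Phi(s)$ is the limiting mass of the $sW$ largest coordinates of an eigenvector of a $W\times W$ GOE matrix. For complex entries with $\E H_{xy}^2=0$, the GUE replaces the GOE and $\Phi(s)=s\log(e/s)$. Thus no pattern localizes eigenvectors more than the block diagonal one. The result holds throughout the spectrum and extends to approximate eigenvectors and to variance profiles. The condition $W\gg\log N$ is necessary.
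\end{abstract}

\maketitle

\section{Introduction}

Take a Hermitian random matrix of size $N$ with independent entries, of which only $W$ per row are allowed to be non zero. On how few coordinates can an eigenvector live? When the allowed positions form a band, the answer is now known in great detail. In dimension one the bulk localization length is about $W^2$: delocalization is due to Yau and Yin \cite{YY} and to Erd\H{o}s and Riabov \cite{ER}, and localization to Drogin \cite{Dr}. The edge is studied by Yang and Yin in \cite{YaY}. In dimension two, Lai and Yang \cite{LY} recently proved bulk delocalization for a Gaussian block model with polylogarithmic band width. All these works use the geometry of the lattice.

Much less is known when the positions are arbitrary. The block diagonal pattern shows that eigenvectors may then be supported on $W$ coordinates. In the other direction, Benaych-Georges and P\'ech\'e \cite[Theorem 2.9]{BGP} proved the following. Normalize the matrix so that its norm tends to $2$, and let $\eta<1/2$ and $\kappa>\sqrt{\eta/(1-\eta)}$. Then, with probability tending to one, no eigenvector with eigenvalue $|\lambda|\ge2\kappa$ has mass $1-\eta$ on $L$ coordinates, provided that $L\ll W/\log N$. The local semicircle law of Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY} also applies to arbitrary patterns. If $W$ is at least a power of $N$, it gives $\|v\|_\infty^2\le N^{\eps}/W$ for eigenvalues away from $0$ and $\pm2$, and $N^\eps$ can be lowered to a power of $\log N$ for light-tailed entries. A bound on $\|v\|_\infty$ cannot reach the scale $L\asymp W$, because it loses a logarithm even for the GOE. More recently, Shou and van Handel \cite{SvH} showed that for Gaussian entries, $W\asymp\log N$ is the threshold for the existence of \emph{one} delocalized approximate top eigenvector. To our knowledge, all bounds valid for every eigenvector and every pattern miss the scale $W$ by at least a logarithmic factor.

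Here we close this gap, including the constant. Our first theorem replaces $W/\log N$ by $W$ in the result of \cite{BGP}, for all patterns with at most $W$ entries per row. Our main theorem concerns patterns with exactly $W$ entries per row and, more generally, stochastic variance profiles. It says that, simultaneously for all eigenvectors and all $L$, the $L$ largest coordinates carry asymptotically no more mass than they do for a uniform unit vector in dimension $W$. There is no restriction on the eigenvalue or on $\eta$. The statement also covers approximate eigenvectors, and in this respect it recalls the theorem of Backhausz and Szegedy \cite{BS} that almost eigenvectors of random regular graphs are Gaussian. Our error terms are not quantitative, so our results do not imply the sup-norm bounds mentioned above.

The logarithm in \cite{BGP} is the price of a union bound over all sets of size $L$. To avoid it, we split each set into a part covered by a bounded number of neighborhoods and a \emph{thin} part, which meets each neighborhood in few points. Thin sets are numerous, but a chaining argument shows that none of them carries mass. On the other part, we show that mass survives only on sets of size $O(W)$ which are almost disconnected from their complement. There, the regularity lemma allows a comparison with a Gaussian matrix invariant under a large group of rotations.

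The results are stated in Section \ref{s:main}. In Sections \ref{s:first} and \ref{s:mainproof} they are derived from three propositions, which are proved in Sections \ref{s:thin}, \ref{s:fixed} and \ref{s:closed}. Two technical lemmas are kept for the appendix.

\medskip
\noindent{\bf Notation.} Limits are taken as $N\to\infty$. We write $a\ll b$ for $a=o(b)$, and \emph{w.h.p.} for ``with probability tending to one''. The symbol $\|\cdot\|$ is the Euclidean or the operator norm. For a set of indices $A$, $\one_A$ is its indicator vector, $P_A$ the coordinate projection, $v_A=P_Av$, and $Y_A$ the principal submatrix of $Y$ indexed by $A$. We put
$$\|v\|_{(L)}=\max_{|A|\le L}\|v_A\|,\qquad \rho_L(Y)=\max_{|A|\le L}\|Y_A\|.$$
The semicircle law on $[-2,2]$ is denoted by $\mu$. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

\section{Main results}\label{s:main}

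Two assumptions are in force throughout the paper.

\begin{hyp}\label{h:entries}
$H$ is an $N\times N$ Hermitian matrix whose entries on and above the diagonal are independent and centered. With $S_{xy}=\E|H_{xy}|^2$, there is a constant $C_0$ such that $\E|H_{xy}|^p\le(C_0\,p\,S_{xy})^{p/2}$ for all $p\ge2$ and all $N,x,y$.
\end{hyp}

\begin{hyp}\label{h:profile}
There is an integer $W=W(N)\gg\log N$ such that $S_{xy}\le1/W$ for all $x,y$ and $\sum_yS_{xy}\le1$ for all $x$. Each row of $S=(S_{xy})$ has at most $\exp(C_0W^{1/5})$ non zero entries.
\end{hyp}

The basic example is $H=\mathbf X/\sqrt W$, where $\mathbf X$ is a band or sparse matrix as in \cite{BGP}: each row has at most $W$ entries which are not identically zero, and these are uniformly sub-Gaussian with variance one. The last condition of Hypothesis \ref{h:profile} is then automatic. It is also automatic for any variance profile if $W\ge(\log N)^5$.

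As in \cite{BGP}, a unit vector $v$ is called \emph{$(L,\eta)$-localized} if $\|v\|_{(L)}^2\ge1-\eta$. We begin by removing the logarithm.

\begin{Th}\label{t:first}
Assume Hypotheses \ref{h:entries} and \ref{h:profile}, and let $L\ll W$. Then $\rho_L(H)\to0$ in probability. If moreover $\|H\|\to2$ in probability, then for any fixed $\eta\in(0,1/2)$ and $\kappa>\eta/(1-\eta)$, w.h.p.\ no eigenvector of $H$ with eigenvalue $|\lambda|\ge2\kappa$ is $(L,\eta)$-localized.
\end{Th}

\begin{rmk}
In \cite[Theorem 2.9]{BGP}, the entries of $\mathbf X$ are required to be uniformly sub-Gaussian, but not on the scale of their own standard deviations. In that generality the logarithm cannot be removed. Indeed, let $\log N\ll W\le\sqrt N$, and let $\mathbf X$ vanish outside its first row and column. For $y\ge2$, let $X_{1y}$ take each of the values $\pm\sqrt{\log N}$ with probability $2W/(N\log N)$, and be zero otherwise. Then $\E e^{X_{1y}^2/2}$ is bounded, $\|\mathbf X\|\sim2\sqrt W$, and the top eigenvector is supported on about $4W/\log N$ coordinates.
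\end{rmk}

Under Hypothesis \ref{h:profile} a row may vanish entirely, so some condition on the eigenvalue is needed in Theorem \ref{t:first}. For the main result we ask that all rows have full variance.

\begin{hyp}\label{h:stoch}
For all $x$, $\sum_yS_{xy}=1$.
\end{hyp}

We speak of the \emph{circular case} if $\E H_{xy}^2=0$ for all $x\ne y$. Let $g$ be a standard complex Gaussian variable in the circular case and a standard real one in all other cases, so that $\E|g|^2=1$. For $s>0$, set
\begin{equation}\label{e:Phi}
\Phi(s)=\min_{\tau\ge0}\big\{s\tau+\E(|g|^2-\tau)_+\big\}.
\end{equation}
This function is continuous and nondecreasing, $\Phi(0+)=0$, and $\Phi(s)=1$ for $s\ge1$. For $s<1$, we have $\Phi(s)=s\log(e/s)$ in the circular case, and otherwise
$$\Phi(s)=s+\sqrt{2/\pi}\;te^{-t^2/2},\qquad\text{where }\p(|g|>t)=s.$$

Fix once and for all a sequence $\iota_N\to0$ of nonnegative numbers. A \emph{quasimode} is a unit vector $v\in\C^N$ such that $\|(H-\lambda)v\|\le\iota_N$ for some $\lambda\in\R$. Every normalized eigenvector is a quasimode. Here is the main result.

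\begin{Th}\label{t:main}
Assume Hypotheses \ref{h:entries}, \ref{h:profile} and \ref{h:stoch}, and fix $\eps>0$. Then w.h.p., for every quasimode $v$ and every non empty set $A\subset\{1,\ldots,N\}$,
\begin{equation}\label{e:main}
\sum_{x\in A}|v_x|^2\le\Phi\Big(\frac{|A|}{W}\Big)+\eps.
\end{equation}
More generally, one may replace $W$ in \eqref{e:main} by any $W'=W'(N)$ such that, for some fixed $k_0\ge1$,
\begin{equation}\label{e:Wprime}
W\le W'=O(W),\qquad\max_{x,y}(S^{k_0})_{xy}\le1/W'.
\end{equation}
\end{Th}

In particular, if $L\ll W$ and $\eta<1$, then w.h.p.\ no eigenvector at all is $(L,\eta)$-localized.

\begin{rmk}
The function $\Phi$ cannot be lowered at any point. If $v$ is uniform on the real or complex unit sphere in dimension $n$, then $\|v\|_{(sn)}^2\to\Phi(s)$ by the law of large numbers (see \cite[Theorem 2.7]{OVW} for the real case). So the bound is attained when $H$ is block diagonal with independent GUE blocks of size $W$. It is also attained by GOE blocks of size $n$ with $S_{xy}=(1+\delta_{xy})/(n+1)$, for which \eqref{e:Wprime} holds with $k_0=2$ and $W'\sim n$.
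\end{rmk}

\begin{rmk}
The condition $W\gg\log N$ cannot be weakened either. Take $N/W$ independent GUE blocks with $1\ll W\le K\log N$, and let $t=1-e^{-1/(2K)}$. In each block, the first coordinate of the top eigenvector has mass larger than $t$ with probability $(1-t)^{W-1}\ge N^{-1/2}$. Hence w.h.p.\ this happens in some block, whereas $\Phi(1/W)\to0$.
\end{rmk}

\begin{rmk}
If $\lim_{k\to\infty}\limsup_{N\to\infty}W\max_{x,y}(S^k)_{xy}=0$, then $W'$ can be any fixed multiple of $W$. All quasimodes then have vanishing mass on all sets of size $O(W)$. This applies, for instance, to cyclic band matrices in the whole range $\log N\ll W\ll N$.
\end{rmk}

\section{Proof of Theorem \ref{t:first}}\label{s:first}

Call a set $A$ \emph{$\delta$-thin} if $|A|\le W$ and $\|S\one_A\|_\infty\le\delta$. For $\delta\le1$, every set with at most $\delta W$ elements is $\delta$-thin. The following proposition, proved in Section \ref{s:thin}, is used for both theorems.

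\begin{prop}\label{p:thin}
Assume Hypotheses \ref{h:entries}, \ref{h:profile} and \ref{h:stoch}. For any continuous $f:\R\to\R$ and any $\eps>0$, there is $\delta\in(0,1)$ such that w.h.p., for all $\delta$-thin sets $A$,
$$\Big\|f(H)_A-\Big(\int f\,d\mu\Big)I\Big\|\le\eps.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:first}]
We enlarge $H$ to a matrix indexed by $\{1,\ldots,N\}\times\{0,\ldots,W\}$. Put $H$ on layer $0$ and independent copies of $H$ on the other layers. Between $(x,i)$ and $(x,j)$, $i<j$, put an independent random sign multiplied by $((1-\sum_yS_{xy})/W)^{1/2}$. The new matrix satisfies the three hypotheses with the same $W$, and $H$ is one of its principal submatrices. Proposition \ref{p:thin} with $f(t)=t$ gives $\rho_L(H)\to0$.

Let $v$ be a unit eigenvector with eigenvalue $\lambda\neq0$, and suppose that $\|v_A\|^2\ge1-\eta$ with $|A|\le L$. Evaluating the inequality $\|H\|I+\operatorname{sgn}(\lambda)H\ge(\|H\|+|\lambda|)vv^*$ at the vector $v_A/\|v_A\|$, we get $\|H\|+\rho_L(H)\ge(\|H\|+|\lambda|)(1-\eta)$. Hence
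$$|\lambda|\le\frac{\eta\|H\|+\rho_L(H)}{1-\eta},$$
and the right-hand side is w.h.p.\ smaller than $2\kappa$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:mainproof}

From now on the three hypotheses are assumed and $W'$ satisfies \eqref{e:Wprime}. By Lemma \ref{l:norm} of the appendix, there is a constant $C_1\ge2$ such that $\|H\|\le C_1$ w.h.p.

\subsection{Three estimates on quasimodes}

For $E\in\R$ and $0<\eta<1$, let
$$f_{E,\eta}(t)=\frac{\eta^2}{(t-E)^2+\eta^2}=\eta\im\frac1{t-E-\mathrm i\eta}.$$
The density of $\mu$ is at most $1/\pi$, so $\int f_{E,\eta}\,d\mu\le\eta$. If $\|H\|\le C_1$ and $N$ is large, then for each quasimode $v$ there is $E$ in the finite set $\mc G_\eta=\eta^2\Z\cap[-C_1-2,C_1+2]$ such that $\|(H-E)v\|\le\eta^2$. For this $E$ we have $\|f_{E,\eta}(H)^{-1/2}v\|^2\le1+\eta^2$. Therefore, for every set $A$,
\begin{equation}\label{e:basic}
\|v_A\|^2\le(1+\eta^2)\max_{E\in\mc G_\eta}\|f_{E,\eta}(H)_A\|.
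\end{equation}
Taking $\eta$ small, we deduce the first estimate from Proposition \ref{p:thin}.

\begin{cor}\label{c:thin}
For any $\eps>0$ there is $\delta\in(0,1)$ such that w.h.p.\ $\|v_A\|\le\eps$ for all quasimodes $v$ and all $\delta$-thin sets $A$. In particular, w.h.p.\ $\|v\|_{(\delta W)}\le\eps$ for all quasimodes.
\end{cor}

A deterministic family $\mc F=\mc F(N)$ of sets of indices is called \emph{small} if $\log|\mc F|\ll W$ and $\max_{A\in\mc F}|A|=O(W)$. The boundary of a set $T$ is measured by
$$\partial T=\sum_{x\in T,\;y\notin T}S_{xy}.$$
The other two estimates are proved in Sections \ref{s:fixed} and \ref{s:closed}.

\begin{prop}\label{p:fixed}
Let $\mc F$ be a small family, and fix $k\ge1$ and $\eps>0$. W.h.p., for all quasimodes $v$ and all $A\in\mc F$,
$$\|v_A\|\le\|S^k\one_A\|_\infty^{1/2}+\eps.$$
\end{prop}

\begin{prop}\label{p:closed}
Let $\mc F$ be a small family with $\max_{T\in\mc F}\partial T\ll W$, and fix $s,\eps>0$. W.h.p., for all quasimodes $v$ and all $T\in\mc F$,
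$$\|v_T\|_{(sW')}\le\sqrt{\Phi(s)}+\eps.$$
\end{prop}

\subsection{Two deterministic lemmas}

For $0<t<1$, let $\mc N_t(x)=\{y: S_{xy}\ge t/(2W)\}$. This set has at most $2W/t$ elements. A \emph{$t$-container} is a union of at most $2/t$ sets $\mc N_t(x)$, and the points $x$ are its \emph{centers}. There are at most $(N+1)^{2/t}$ $t$-containers, each with at most $4W/t^2$ elements. The first lemma is a greedy argument in the spirit of Kleitman and Winston \cite{KW}.

\begin{lem}\label{l:greedy}
Let $p\in[0,\infty)^N$ with $\sum_xp_x\le1$. There is a $t$-container $T$ such that $\|Sp_{T^c}\|_\infty\le t/W$, and whose centers $x$ all satisfy $(Sp)_x>0$.
\end{lem}

\begin{proof}
Suppose that $(Sp)_x>t/W$. The points outside $\mc N_t(x)$ contribute at most $t/(2W)$ to $(Sp)_x$, so $\sum_{y\in\mc N_t(x)}p_y>t/2$. Set $p$ to zero on $\mc N_t(x)$ and repeat. The procedure stops after at most $2/t$ steps.
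\end{proof}

The second lemma uses the level set argument from the proof of Cheeger's inequality.

\begin{lem}\label{l:closure}
For any set $T_0$, any $\theta>0$ and any integer $k\ge1$, there is a set $T$ such that
$$|T|\le\frac{2|T_0|}\theta,\qquad\partial T\le\frac{2|T_0|}{\theta^{3/2}\sqrt k},\qquad\|S^{k+1}\one_{T_0\setminus T}\|_\infty^2\le\frac{2\theta|T_0|}W.$$
\end{lem}

\begin{proof}
The vector $h=(S^{2k}+S^{2k+1})\one_{T_0}$ is nonnegative with sum $2|T_0|$, so $|\{h>\theta\}|\le2|T_0|/\theta$. The spectrum of $S$ lies in $[-1,1]$, whence
$$\sum_{x,y}S_{xy}(h_x-h_y)^2=2\ip h{(I-S)h}\le4|T_0|\max_{|r|\le1}r^{4k}(1-r^2)\le\frac{2|T_0|}k.$$
By the Cauchy--Schwarz inequality,
$$\int_\theta^{2\theta}\partial\{h>t\}\,dt\le\sum_{x:\,h_x>\theta}\sum_yS_{xy}|h_x-h_y|\le\frac{2|T_0|}{\sqrt{\theta k}}.$$
So the first two bounds hold for $T=\{h>t\}$ with some $t\in[\theta,2\theta]$. For $a=\one_{T_0\setminus T}$ we have $\|S^ka\|^2=\ip a{S^{2k}a}\le\ip ah\le2\theta|T_0|$. The rows of $S$ have Euclidean norm at most $W^{-1/2}$, and the third bound follows.
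\end{proof}

\subsection{Proof of the theorem}

Since $\Phi$ is nondecreasing, uniformly continuous and equal to $1$ on $[1,\infty)$, it is enough to fix $s\in(0,1]$ and $\eps>0$ and to prove that w.h.p.\ all quasimodes satisfy
\begin{equation}\label{e:goal}
\|v\|_{(sW')}\le\sqrt{\Phi(s)}+4\eps.
\end{equation}
Fix an integer $K$ with $W'\le KW$. Let $\delta$ be given by Corollary \ref{c:thin} for the precision $\eps/K$, and put $t=\delta/K$. If $|A|\le sW'$, Lemma \ref{l:greedy} with $p=\one_A/(KW)$ gives a $t$-container $T_0$ with $\|S\one_{A\setminus T_0}\|_\infty\le\delta$. Then $A\setminus T_0$ is a union of $K$ sets which are $\delta$-thin. So w.h.p., for all $v$ and $A$,
\begin{equation}\label{e:g1}
\|v_{A\setminus T_0}\|\le\eps.
\end{equation}

Let $\theta=\eps^4t^2/8$. For each $t$-container $T_0$ and each $k$, let $T=T(T_0,k)$ be given by Lemma \ref{l:closure}, so that $\|S^{k+1}\one_{T_0\setminus T}\|_\infty\le\eps^2$. For fixed $k$, the sets $T_0\setminus T$ form a small family. By Proposition \ref{p:fixed}, w.h.p., for all $v$ and $T_0$,
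\begin{equation}\label{e:g2}
\|v_{T_0\setminus T}\|\le2\eps.
\end{equation}
As this is true for each fixed $k$, it is also true for some sequence $k=k(N)\to\infty$. For this sequence, the sets $T(T_0,k)$ form a small family with $\max\partial T\ll W$. By Proposition \ref{p:closed}, w.h.p.\ $\|v_{A\cap T}\|\le\sqrt{\Phi(s)}+\eps$ for all $v$, $A$ and $T_0$. Since $A\subset(A\cap T)\cup(T_0\setminus T)\cup(A\setminus T_0)$, adding \eqref{e:g1} and \eqref{e:g2} to this bound gives \eqref{e:goal}.\qed

\section{Proof of Proposition \ref{p:thin}}\label{s:thin}

We say that $H$ is \emph{bounded} if $|H_{xy}|\le M\sqrt{S_{xy}}$ for all $x,y$, with a constant $M$. By Lemma \ref{l:norm}, for any $\zeta>0$ there is a bounded matrix with the same variances which is w.h.p.\ within $\zeta$ of $H$ in operator norm. By polynomial approximation, $Y\mapsto f(Y)$ is uniformly continuous on norm balls of Hermitian matrices, uniformly in the dimension. We may therefore assume in this section that $H$ is bounded.

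\subsection{A concentration lemma}

Fix $z$ with $|\im z|\ge2$. Constants may depend on $z$ and $M$. Let $G=(H-z)^{-1}$, let $\Sigma$ be the diagonal matrix with entries $\Sigma_{xx}=\sum_y|H_{xy}|^2G_{yy}$, and set
$$D=(H+\Sigma)G=I+(z+\Sigma)G.$$
Thus $D$ is the error in an isotropic self-consistent equation, as in \cite{HKR}. For a vector $u$, put
$$d(u)=W\max_x\sum_yS_{xy}|u_y|^2\le\|u\|^2.$$
For a sparsity pattern, $d(u)$ is the largest mass of $u$ on the neighborhood of a vertex. The point of the next lemma is that concentration improves when $d(u)$ is small. The proof uses Chatterjee's method of exchangeable pairs \cite{Ch07}.

\begin{lem}\label{l:stein}
For deterministic $u,w$ in the unit ball and $t>0$,
$$\p\Big(|\ip u{Dw}|>CW^{-1/2}\big(1+d(u)^{1/4}\sqrt t\,\big)\Big)\le4e^{-t}.$$
\end{lem}

\begin{proof}
Let $Z=\ip u{Dw}$ and $b=Gw$. The index $e=\{x,y\}$ runs over unordered pairs, $x=y$ being allowed.

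\emph{First step: the increments of $Z$.} For each $e$, change the entries of $H$ at $e$ to any values compatible with the symmetry and the bound $M\sqrt{S_{xy}}$, and mark the resulting quantities with a superscript $e$. We claim that
\begin{equation}\label{e:incZ}
\sum_e|Z^e-Z|^2\le C/W.
\end{equation}
Indeed,
$$Z^e-Z=\ip{(z+\Sigma)^*u}{(G^e-G)w}+\ip u{(\Sigma^e-\Sigma)(G^e-G)w}+\ip u{(\Sigma^e-\Sigma)b}.$$
The first term is handled by Lemma \ref{l:incr} of the appendix. For the second, use $\|\Sigma^e-\Sigma\|\le CW^{-1/2}$ and $\|(G^e-G)w\|^2\le CS_{xy}(|b_x|^2+|b_y|^2)$; the sum over $e$ of the latter quantities is bounded. The third term equals
$$\Tr Q(G^e-G)+O\big(S_{xy}(|u_xb_x|+|u_yb_y|)\big),$$
where $Q$ is diagonal with $Q_{jj}=\sum_i\bar u_ib_i|H_{ij}|^2$. The trace norm of $Q$ is bounded, so Lemma \ref{l:incr} applies again. Finally $\sum_{x,y}S_{xy}^2|u_xb_x|^2\le C/W$. This proves \eqref{e:incZ}.

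\emph{Second step: $Z$ is nearly a sum of conditionally centered terms.} Write $H=\sum_eh_e$, where the matrix $h_e$ keeps only the entries at $e$. Let $G^{(e)}=(H-h_e-z)^{-1}$ and $\xi_e=\ip u{h_eG^{(e)}w}$. Since $G^{(e)}=G+G^{(e)}h_eG$,
$$\sum_e\xi_e=\ip u{Hb}+\sum_e\ip u{h_eG^{(e)}h_eb}.$$
Replacing $G^{(e)}$ by $G$ in the last sum costs at most $C\sum_eS_{xy}^{3/2}(|u_x|+|u_y|)(|b_x|+|b_y|)\le CW^{-1/2}$. The matrix $\sum_eh_eGh_e$ has diagonal part $\Sigma$ and off-diagonal entries $H_{xy}^2G_{yx}$. By Cauchy--Schwarz, the absolute row and column sums of the off-diagonal part are at most $CW^{-1/2}$, and so is its norm. Hence
\begin{equation}\label{e:Zsum}
\Big|Z-\sum_e\xi_e\Big|\le CW^{-1/2}.
\end{equation}
Next, $|\xi_e|$ is bounded by
$$\omega_e=M\sqrt{S_{xy}}\,\big(|u_x|\,|(G^{(e)}w)_y|+|u_y|\,|(G^{(e)}w)_x|\big),$$
which does not depend on $h_e$. We have $|(G^{(e)}w)_y|\le C(|b_y|+\sqrt{S_{xy}}|b_x|)$ and $S_{xy}|u_x|^2\le\sum_{x'}S_{x'y}|u_{x'}|^2\le d(u)/W$. Thus
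\begin{equation}\label{e:omega}
\sum_e\omega_e^2\le C\sum_{x,y}S_{xy}|u_x|^2\big(|b_y|^2+S_{xy}|b_x|^2\big)\le Cd(u)/W.
\end{equation}

\emph{Third step: the Laplace transform.} Let $X=\re Z$ and $\theta\ge0$. Let $X^e$ be obtained by replacing $h_e$ with an independent copy. Both $X^e$ and $G^{(e)}$ are independent of $h_e$, so $\E[\xi_e\exp(\theta X^e)]=0$. Therefore
\begin{align*}
|\E[\xi_e\exp(\theta X)]|&\le\frac\theta2\,\E\big[\omega_e|X-X^e|\big(\exp(\theta X)+\exp(\theta X^e)\big)\big]\\
&=\theta\,\E\big[\omega_e|X-X^e|\exp(\theta X)\big],
\end{align*}
where the equality follows by exchanging $h_e$ with its copy. We sum over $e$ and use \eqref{e:incZ}, \eqref{e:Zsum}, \eqref{e:omega} and Cauchy--Schwarz to get
$$\frac d{d\theta}\log\E\exp(\theta X)\le CW^{-1/2}+C\theta\sqrt{d(u)}/W.$$
Integration and Chernoff's bound give the required upper tail for $\re Z$. Applying it to $\pm u$ and $\pm\mathrm iu$ finishes the proof.
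\end{proof}

\subsection{Proof of the proposition}

\emph{First step: the diagonal approximation.} Let $m=\int(t-z)^{-1}d\mu(t)$, so that $m=-(z+m)^{-1}$, and let $\Lambda=-(z+\Sigma)^{-1}$. As $\im\Sigma_{xx}\cdot\im z\ge0$, we have $\|\Lambda\|\le1/2$; also $|m|\le1/2$. Moreover
\begin{equation}\label{e:GL}
G-\Lambda=-\Lambda D,\qquad\Lambda-m=m\Lambda(\Sigma-m).
\end{equation}
Since $W\gg\log N$, Lemma \ref{l:stein} gives $\max_x|D_{xx}|\to0$, and Hoeffding's inequality gives $\max_x|\sum_y|H_{xy}|^2-1|\to0$, both in probability. Hence
$$\|\Lambda-m\|\le\tfrac14\max_y|G_{yy}-m|+o(1)\le\tfrac14\|\Lambda-m\|+o(1),$$
so that $\|\Lambda-m\|\to0$ in probability.

\emph{Second step: decomposition of a vector.} Consider the graph whose edges are the pairs with $S_{xy}>0$. Call a set \emph{local} if it lies within distance $(\log W)^2$ of some vertex $x_0$. Fix $x_0$, and let $B$ be the ball of radius $(\log W)^2+1$ around it. By Hypothesis \ref{h:profile}, $\log(|B|+1)\le W^{2/9}$ for large $N$.

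Fix $\alpha\in(0,1/2)$, put $\delta=\alpha^3/4$, and let $J$ be the least integer with $\alpha^J\le W^{-1/2}$. In this step and the next, constants do not depend on $\alpha$, and $N$ is large depending on $\alpha$. Using only containers with centers in $B$, we define families of sets as follows:
\begin{itemize}
\item $\mc F_0$ consists of the subsets of size at most $\alpha W$ of $\alpha$-containers;
\item $\mc F_j$, for $0<j<J$, consists of the subsets of size at most $W$ of $\alpha^{j+1}$-containers;
\item $\mc F_J$ consists of the subsets of size at most $W$ of $B$.
\end{itemize}
Let $\mc U_j$ be the set of vectors $u$ supported on a member of $\mc F_j$ such that $\|u\|\le1$ and $d(u)\le\alpha^j$.

Let $A$ be a $\delta$-thin set within distance $(\log W)^2$ of $x_0$. Then each unit vector $u$ supported on $A$ can be written as
\begin{equation}\label{e:decomp}
u=u_0+\cdots+u_J,\qquad u_j\in\mc U_j.
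\end{equation}
To see this, start from $u^{(0)}=u$. For $j<J$, apply Lemma \ref{l:greedy} with $p_x=|u^{(j)}_x|^2$ and $t=\alpha^{j+1}$. Let $u_j$ be the restriction of $u^{(j)}$ to the container obtained, and $u^{(j+1)}=u^{(j)}-u_j$. Finally let $u_J=u^{(J)}$. Then $d(u_j)\le d(u^{(j)})\le\alpha^j$, and all centers lie in $B$. Moreover $|A\cap\mc N_\alpha(x)|\le(2W/\alpha)(S\one_A)_x\le2\delta W/\alpha$, so the support of $u_0$ has at most $4\delta W/\alpha^2=\alpha W$ elements.

\emph{Third step: chaining.} For $F\in\mc F_j$, the vectors of $\mc U_j$ supported on $F$ form the unit ball of a norm on $\C^F$. This ball has a $1/4$-net, for that norm, with at most $9^{2|F|}$ points. At each level, the logarithm of the number of containers is at most $2\alpha^{-J}W^{2/9}\ll W$. A set of size at most $n$ has at most $(en/r)^r$ subsets of size at most $r$, if $r\le n$. So the nets at level $j$ have altogether at most $\exp(n_jW)$ points, where
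$$n_0=C\alpha\log(1/\alpha),\qquad n_j=Cj\log(1/\alpha)\quad(0<j<J),\qquad n_J=CW^{2/9}.$$
The sequence $(n_j)$ is increasing. For $i\le j$, apply Lemma \ref{l:stein} with $t=3n_jW$ to all pairs of net points. The supremum of a sesquilinear form over two unit balls is at most twice its maximum over $1/4$-nets. So, outside an event of probability $4\exp(-n_jW)$,
\begin{equation}\label{e:level}
\sup_{u\in\mc U_j,\;w\in\mc U_i}|\ip u{Dw}|\le CW^{-1/2}+C\alpha^{j/4}\sqrt{n_j}.
\end{equation}
Since $N(J+1)^2\exp(-n_0W)\to0$, w.h.p.\ \eqref{e:level} holds for all $x_0$ and all $i\le j$, both at $z$ and at $\bar z$.

The matrix $\Lambda$ is a diagonal contraction, so $\Lambda^*\mc U_j\subset\mc U_j$. By \eqref{e:GL}, the right-hand side of \eqref{e:level} thus bounds $|\ip{u_j}{(G-\Lambda)u_i}|$ for $i\le j$. It also bounds $|\ip{u_i}{(G-\Lambda)u_j}|$, because the adjoint of $G-\Lambda$ is the same matrix at $\bar z$. For $u$ as in \eqref{e:decomp}, we obtain
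$$|\ip u{(G-\Lambda)u}|\le C\sum_{j=0}^J(2j+1)\big(W^{-1/2}+\alpha^{j/4}\sqrt{n_j}\big)\le C\alpha^{1/4}\sqrt{\log(1/\alpha)}+o(1).$$
Here we used $J=O(\log W)$ and $\alpha^{J/4}\sqrt{n_J}\le CW^{-1/8+1/9}$. The norm of a matrix is at most twice its numerical radius. Together with the first step, and taking $\alpha$ small, this proves the conclusion of the proposition for \emph{local} thin sets and $f(t)=(t-z)^{-1}$.

\emph{Fourth step: general functions and general thin sets.} The functions $(t-z)^{-1}$ with $|\im z|\ge2$ span a dense subspace of the continuous functions vanishing at infinity. Indeed, if a complex measure annihilates them, its Stieltjes transform vanishes on $\C\setminus\R$ by analyticity. So the conclusion holds for local thin sets and all such functions. Since $\|H\|\le C_1$ w.h.p., it also holds for local thin sets and polynomials.

Let $f$ be a real polynomial of degree $r$, let $A$ be any $\delta$-thin set, and let $Y=f(H)-\int f\,d\mu$. The entry $Y_{xy}$ vanishes if $x$ and $y$ are at distance more than $r$. Put $q=\lceil\log W\rceil$, and let $A(x)$ be the set of points of $A$ within distance $qr$ of $x$. This set is $\delta$-thin, and it is local for large $N$. We have
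$$\|Y_A\|^{2q}\le\sum_{x\in A}\big((Y_A)^{2q}\big)_{xx}=\sum_{x\in A}\big((Y_{A(x)})^{2q}\big)_{xx}\le W\max_{x\in A}\|Y_{A(x)}\|^{2q}.$$
Hence $\|Y_A\|\le2\max_x\|Y_{A(x)}\|$. This proves the proposition for polynomials. Uniform approximation on $[-C_1,C_1]$ gives the general case.\qed

\section{Proof of Proposition \ref{p:fixed}}\label{s:fixed}

\subsection{The free model}

Let $X$ be a Hermitian random matrix. Choose deterministic Hermitian matrices $A_i$ such that the entries of $X$ have the same covariance as those of $\sum_ig_iA_i$, with $g_i$ independent standard real Gaussian variables. The free model of $X$ is the operator
$$X_\fr=\E X\otimes1+\sum_iA_i\otimes(\ell_i+\ell_i^*),$$
where the $\ell_i$ are the creation operators on the full Fock space. They satisfy $\ell_i^*\ell_j=\delta_{ij}$. We shall use the following combination of \cite[Theorem 2.10]{BBvH} and \cite[Theorem 2.6]{BrvH}.

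\begin{Th}[Bandeira--Boedihardjo--van Handel, Brailovskaya--van Handel]\label{t:free}
Let $X=Z_0+\sum_{i\ge1}Z_i$ be a sum of $n\times n$ Hermitian matrices, with $Z_0$ deterministic and the other $Z_i$ independent and centered. Suppose that $\|\E(X-Z_0)^2\|\le1$, that $\|Z_i\|\le r$ for $i\ge1$, and that the covariance matrix of the entries of $X$ has norm at most $r^2$. Then, for $t\ge0$, with probability at least $1-(n+1)e^{-t}$, each eigenvalue of $X$ is within distance
$$C\big(r^{1/2}(\log n)^{3/4}+rt^{1/2}+r^{1/3}t^{2/3}+rt\big)$$
of the spectrum of $X_\fr$, where $C$ is universal.
\end{Th}

We write $P_A$ also for $P_A\otimes1$, and use the subscript $A$ for the corresponding compression.

\begin{lem}\label{l:free}
We have $\|H_\fr\|\le2$ and, for any set $A$ and any $k\ge1$,
$$\|f_{E,\eta}(H_\fr)_A\|^{1/2}\le\|S^k\one_A\|_\infty^{1/2}+k^2\sqrt\eta.$$
\end{lem}

\begin{proof}
Write $H_\fr=V+V^*$ with $V=\sum_iA_i\otimes\ell_i$. For $a\in\R^N$,
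$$V^*(\operatorname{diag}(a)\otimes1)V=\E[H\operatorname{diag}(a)H]\otimes1=\operatorname{diag}(Sa)\otimes1.$$
So $V$ is an isometry and $\|P_AV^k\|^2=\|S^k\one_A\|_\infty$. With the projection $\Pi=1-VV^*$, we have
\begin{equation}\label{e:wold}
1=V^kV^{*k}+\sum_{j=0}^{k-1}V^j\Pi V^{*j}.
\end{equation}
Let $U_j$ be the orthonormal polynomials of $\mu$. They satisfy $U_0=1$, $U_1(t)=t$, $U_{j+1}=tU_j-U_{j-1}$, and $|U_j|\le j+1$ on $[-2,2]$. Since $V^*\Pi=0$, induction gives $U_j(H_\fr)\Pi=V^j\Pi$. Thus $\Pi\varphi(H_\fr)\Pi=(\int\varphi\,d\mu)\Pi$ for $\varphi=U_j$, hence for every continuous $\varphi$. With $F=f_{E,\eta}(H_\fr)^{1/2}$, it follows that
$$\|FV^j\Pi\|^2\le\int U_j^2f_{E,\eta}\,d\mu\le(j+1)^2\eta.$$
As $\|F\|\le1$, \eqref{e:wold} gives $\|P_AF\|\le\|P_AV^k\|+\sum_{j<k}(j+1)\sqrt\eta$, which proves the lemma.
\end{proof}

\subsection{Proof of the proposition}

Fix $f=f_{E,\eta}$ and $\eps\in(0,1)$. By \eqref{e:basic}, and since $\eta$ can be taken small depending on $k$, it is enough to prove that w.h.p., for all $A\in\mc F$,
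\begin{equation}\label{e:fixedgoal}
\|f(H)_A\|\le\big(\|S^k\one_A\|_\infty^{1/2}+k^2\sqrt\eta\big)^2+7\eps.
\end{equation}
The right-hand side depends on the law of $H$ only through $S$. So we may assume that $H$ is bounded, as in Section \ref{s:thin}. When $W$ is close to $\log N$, Theorem \ref{t:free} gives no information on $H$ itself. We apply it to a submatrix, in order to prove that, uniformly in $A\in\mc F$,
\begin{equation}\label{e:mean}
\E\|f(H)_A\|\le\|f(H_\fr)_A\|+5\eps+o(1).
\end{equation}

Choose a polynomial which is within $\eps$ of $f$ on $[-C_1,C_1]$, and let $B$ be the set of vertices whose distance to $A$ is at most its degree. Then $\log|B|=O(W^{1/5})$. Let $Y=H_B$; its free model is $Y_\fr=(H_\fr)_B$. The polynomial has the same compression to $A$ whether it is evaluated at $H$ or at $Y$, and likewise for the free models. So, when $\|H\|\le C_1$,
\begin{equation}\label{e:loc}
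\|f(H)_A-f(Y)_A\|\le2\eps,\qquad\|f(H_\fr)_A-f(Y_\fr)_A\|\le2\eps.
\end{equation}

Let $\tau=\|f(Y_\fr)_A\|\le1$. For $0\le\theta\le1/(\tau+\eps)$, consider the linearization
$$\mc L_\theta(Y)=\begin{pmatrix}\eta^2(I-\theta P_A)&Y-E\\ Y-E&-I\end{pmatrix}.$$
The Schur complement of its lower right block is
\begin{equation}\label{e:schur}
(Y-E)^2+\eta^2(I-\theta P_A)=\eta^2f(Y)^{-1/2}\big(I-\theta f(Y)^{1/2}P_Af(Y)^{1/2}\big)f(Y)^{-1/2}.
\end{equation}
With $Y_\fr$ in place of $Y$, this operator is at least $\eta^2(1-\theta\tau)\ge\eta^2\eps/2$. By the block inversion formula, the spectrum of $\mc L_\theta(Y_\fr)$ then avoids an interval $[-c,c]$, where $c$ depends only on $E,\eta,\eps$.

Apply Theorem \ref{t:free} to $X=\mc L_\theta(Y)$, with $n=2|B|$, $r=CW^{-1/2}$ and $t=W^{2/9}$. The distance in the theorem is $O(W^{-1/54})$, and $(n+1)e^{-t}\to0$. So w.h.p.\ the spectrum of $\mc L_\theta(Y)$ avoids $[-c/2,c/2]$. The map $\theta\mapsto\mc L_\theta(Y)$ is $1$-Lipschitz. Using a grid of bounded size, we find that w.h.p.\ $\mc L_\theta(Y)$ is invertible for all $\theta\in[0,1/(\tau+\eps)]$. But by \eqref{e:schur} it is singular at $\theta=1/\|f(Y)_A\|$. Hence $\|f(Y)_A\|<\tau+\eps$, with a probability which tends to one uniformly in $A$. As $0\le f\le1$, this and \eqref{e:loc} give \eqref{e:mean}.

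It remains to take a union bound. We use \cite[Theorem 6.7]{BLM}: if $Z$ is a function of independent variables, if $Z_i$ is its infimum over the $i$-th variable, and if $\sum_i(Z-Z_i)^2\le\nu$, then $\p(Z>\E Z+t)\le e^{-t^2/(2\nu)}$. Here $Z=\|f(H)_A\|$ is the maximum of $\eta\im\ip u{(H-E-\mathrm i\eta)^{-1}u}$ over unit vectors $u$ supported on $A$. Lemma \ref{l:incr}, applied with $Q=uu^*$ for a maximizer $u$, shows that one can take $\nu=C/W$. Thus $\p(Z>\E Z+\eps)\le e^{-cW}$. Since $\log|\mc F|\ll W$, \eqref{e:fixedgoal} follows from \eqref{e:mean} and Lemma \ref{l:free}.\qed

\section{Proof of Proposition \ref{p:closed}}\label{s:closed}

In this section $L=sW'$ and $\eps\in(0,1)$. We fix $K\ge1$ and a positive sequence $\omega=\omega(N)\to0$ such that all $T\in\mc F$ satisfy
$$|T|\le KW,\qquad\partial T\le\omega^2W.$$
We shall prove the proposition with $12\eps$ in place of $\eps$.

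\subsection{Two preliminary lemmas}

The first lemma says that the complement of $T$ has little effect on the eigenvalue equation in $T$.

\begin{lem}\label{l:leak}
The supremum of $W^{-1/2}\|(Hv_{T^c})_T\|_1$ over $T\in\mc F$ and quasimodes $v$ tends to $0$ in probability.
\end{lem}

\begin{proof}
For $y\notin T$, let $r_y=(S\one_T)_y$, so that $\sum_{y\notin T}r_y\le\omega^2W$. Let $B=\{y\notin T:r_y>\omega\}$ and $B'=\{y\notin T:0<r_y\le\omega\}$. The other points of $T^c$ do not contribute. Since $|B|\le\omega W$, the contribution of $v_B$ is at most $\sqrt K\|H\|\,\|v\|_{(\omega W)}$. This tends to zero uniformly by Corollary \ref{c:thin}.

By duality and convexity, the contribution of $v_{B'}$ is at most $2\max_w\|(Hw)_{B'}\|$, where $w$ ranges over $\{\pm W^{-1/2}\}^T$. For fixed $w$, the variables $(Hw)_y$, $y\in B'$, are independent. By Hypothesis \ref{h:entries} they satisfy $\E\exp(cW|(Hw)_y|^2/r_y)\le e$. Jensen's inequality then gives $\E\exp(cW|(Hw)_y|^2/\omega)\le\exp(r_y/\omega)$. Hence
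$$\p\big(\|(Hw)_{B'}\|^2>\sqrt\omega\big)\le\exp\big(\omega W-cW/\sqrt\omega\big).$$
A union bound over the at most $2^{KW}|\mc F|$ pairs $(w,T)$ ends the proof.
\end{proof}

The second lemma is where $\Phi$ appears. For disjoint sets $T_1,\ldots,T_q$, a \emph{random block rotation} is a Haar distributed element of $\prod_aSO(T_a)$, or of $\prod_aU(T_a)$ in the circular case. It acts as the identity on the other coordinates.

\begin{lem}\label{l:rot}
Let $u$ be a complex vector supported on $\bigcup_aT_a$, with $\|u\|\le1$ and $\|u_{T_a}\|^2\le|T_a|/W'$ for all $a$. If $O$ is a random block rotation, then
$$\p\big(\|Ou\|_{(L)}>\sqrt{\Phi(s)}+\eps\big)\le e^{-c\eps^2W},$$
where $c$ is universal.
\end{lem}

\begin{proof}
Let $\tau\ge0$ and let $\theta$ be uniform on the unit sphere in dimension $n$, real or complex according to the case. Multiplying $\theta$ by an independent radius of mean square $n$ produces a standard Gaussian vector. So, by Jensen's inequality, $\E(n|\theta_1|^2-\tau)_+\le\E(|g|^2-\tau)_+$.

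Let $x\in T_a$, $n=|T_a|$ and $p_a=W'\|u_{T_a}\|^2/n\le1$. In the circular case, $W'|(Ou)_x|^2$ has the law of $p_an|\theta_1|^2$. Otherwise, we separate the real and imaginary parts of $u$. Then $W'|(Ou)_x|^2=p'X'+p''X''$, where $p',p''\ge0$, $p'+p''=p_a$, and both $X'$ and $X''$ have the law of $n\theta_1^2$. The function $t\mapsto(t-\tau)_+$ is convex and vanishes at $0$, so in both cases
$$\E\big(W'|(Ou)_x|^2-\tau\big)_+\le p_a\,\E(|g|^2-\tau)_+.$$
Any vector $y$ satisfies $\|y\|_{(L)}^2\le s\tau+\sum_x(|y_x|^2-\tau/W')_+$, and $\sum_a|T_a|p_a\le W'$. By \eqref{e:Phi}, we get $\E\|Ou\|_{(L)}^2\le\Phi(s)$.

The Haar measures on $SO(n)$ and $U(n)$ satisfy a logarithmic Sobolev inequality with constant $C/n$ for the Hilbert--Schmidt distance \cite[Theorem 5.16]{Me}. By tensorization, the law of $O$ satisfies one with constant $C$ for the distance $(\sum_a|T_a|\,\|O_a-O'_a\|_{HS}^2)^{1/2}$. For this distance, $O\mapsto\|Ou\|_{(L)}$ is $W^{-1/2}$-Lipschitz. Herbst's argument concludes.
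\end{proof}

\subsection{A Gaussian block matrix}

Let $R_{xy}=\E H_{xy}^2$ for $x\ne y$, and $R_{xx}=0$. Given $T\in\mc F$ and a partition $T=T_1\sqcup\cdots\sqcup T_q$, let $S'$ and $R'$ be obtained by averaging $S_T$ and $R_T$ over each block $T_a\times T_{a'}$. Since $|R'_{xy}|\le S'_{xy}$, there is a matrix $Z$ indexed by $T\times T$ whose entries are all independent, centered, complex Gaussian variables with $\E|Z_{xy}|^2=S'_{xy}$ and $\E Z_{xy}^2=R'_{xy}$. Set
$$H'=(Z+Z^*)/\sqrt2.$$
For $x\ne y$ we have $\E|H'_{xy}|^2=S'_{xy}$ and $\E(H'_{xy})^2=R'_{xy}$, and the diagonal variances are at most $2S'_{xx}$. Within each block, the entries of $Z$ are i.i.d., and they are circular if $R'=0$. Hence the law of $H'$ is invariant under conjugation by block rotations.

The matrix $S'$ is symmetric, with entries at most $1/W$, row sums at most $1$, and total sum $|T|-\partial T$. For fixed $p$, this implies
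$$\E\Tr(H')^{2p}=|T|\int t^{2p}d\mu(t)+o(W).$$
Indeed, in the usual expansion, closed walks with at most $p$ vertices contribute $O(1)$. The other contributing walks are contours of plane trees with $p$ edges. For each tree, the sum of $\prod S'_{xy}$ over all labelings lies between $|T|-p\,\partial T$ and $|T|$, as one sees by removing leaves one at a time, and non injective labelings contribute $O(1)$. The odd moments vanish. Let $\mathsf n(E,\alpha)$ be the number of eigenvalues of $H'$ in $[E-\alpha,E+\alpha]$. By the method of moments, for fixed $\alpha>0$ and large $N$,
\begin{equation}\label{e:wegner}
\E\,\mathsf n(E,\alpha)\le\frac{2\alpha}\pi|T|+o(W)\le K\alpha W,
\end{equation}
uniformly in $E$, $T$ and the partition.

For $\delta\in(0,1)$, let $\mc V$ be the set of $u\in\C^T$ such that
\begin{equation}\label{e:V}
\|u\|\le1,\quad\|u_{T_a}\|^2\le\frac{|T_a|}{W'}\ \text{ for all }a,\quad\|u\|_{(\delta W)}\le\eps,\quad\|u\|_{(L)}\ge\sqrt{\Phi(s)}+11\eps.
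\end{equation}
The next lemma says that such vectors are far from being eigenvectors of $H'$. It is important that its constant does not depend on the number of blocks.

\begin{lem}\label{l:gauss}
There is $c_*=c_*(K,\eps,\delta)>0$ such that for large $N$, for all $T\in\mc F$, all partitions of $T$ with $\mc V\neq\emptyset$, and all $E\in\R$,
$$\E\min_{u\in\mc V}W^{-1/2}\|(H'-E)u\|_1\ge c_*.$$
\end{lem}

\begin{proof}
Let $0<\alpha\le\min(\delta,\eps^2)$, to be chosen below, and let $\Pi$ be the spectral projection of $H'$ on $[E-\alpha,E+\alpha]$. For $B\subset T$ with $|B|\le\alpha W$, let $\mc E_B$ be the space spanned by the range of $\Pi$ and by the columns indexed by $B$ of $(H'-E)^{-1}(I-\Pi)$. Let $\mc K_B=\mc K_B(H')$ be the set of vectors $y$ supported on $T\setminus B$ such that
$$\|y\|\le1,\qquad\|y_{T_a\setminus B}\|^2\le|T_a\setminus B|/W'\ \text{ for all }a,\qquad\operatorname{dist}(y,\mc E_B)\le3\eps.$$

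By \eqref{e:wegner}, the event $\Omega=\{\mathsf n(E,\alpha)\le4K\alpha W\}$ has probability at least $3/4$. On $\Omega$, $\dim\mc E_B\le5K\alpha W$. A $7\eps$-separated subset of $\mc K_B$ projects injectively onto an $\eps$-separated subset of the unit ball of $\mc E_B$. So, on $\Omega$, $\mc K_B$ contains a $7\eps$-net of itself with at most $(3/\eps)^{10K\alpha W}$ points.

Let $O$ be a random block rotation for the sets $T_a\setminus B$, independent of $H'$. The matrix $OH'O^*$ has the same law and the same eigenvalues as $H'$. Since $O$ fixes the coordinates in $B$, we have $\mc K_B(OH'O^*)=O\,\mc K_B(H')$. Apply Lemma \ref{l:rot} to the points of the net, conditionally on $H'$, and then sum over $B$. This gives
$$\p\Big(\Omega\cap\Big\{\max_B\max_{y\in\mc K_B}\|y\|_{(L)}>\sqrt{\Phi(s)}+8\eps\Big\}\Big)\le\Big(\frac{eK}\alpha\Big)^{\alpha W}\Big(\frac3\eps\Big)^{10K\alpha W}e^{-c\eps^2W}.$$
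Choose $\alpha=\alpha(K,\eps,\delta)$ so small that the right-hand side tends to zero. Then, with probability at least $1/2$,
\begin{equation}\label{e:goodK}
\|y\|_{(L)}\le\sqrt{\Phi(s)}+8\eps\qquad\text{for all }B\text{ and all }y\in\mc K_B.
\end{equation}

Suppose now that $u\in\mc V$ and that $r=(H'-E)u$ satisfies $\|r\|_1\le\eps\alpha^{3/2}\sqrt W$. Let $B$ index the $\lfloor\alpha W\rfloor$ coordinates of $r$ of largest modulus (or $B=T$, if $T$ is smaller). Then $\|r_{T\setminus B}\|^2\le\|r\|_1^2/(\alpha W)\le\eps^2\alpha^2$. From
$$u=\Pi u+(H'-E)^{-1}(I-\Pi)(r_B+r_{T\setminus B})$$
we see that $\operatorname{dist}(u,\mc E_B)\le\eps$. Set $u$ to zero on $B$; by \eqref{e:V}, this moves it by at most $\eps$. Then, where needed, scale its part on $T_a\setminus B$ down to norm $(|T_a\setminus B|/W')^{1/2}$. This moves that part by at most $(|T_a\cap B|/W')^{1/2}$, and so the whole vector by at most $\sqrt\alpha\le\eps$. The resulting vector $y$ lies in $\mc K_B$ and has $\|y\|_{(L)}\ge\sqrt{\Phi(s)}+9\eps$, so \eqref{e:goodK} fails. The lemma follows with $c_*=\eps\alpha^{3/2}/2$.
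\end{proof}

\subsection{Comparison with the Gaussian block matrix}

We now transfer Lemma \ref{l:gauss} to $H_T$. We combine the weak regularity lemma with Lindeberg's method for smoothed extrema; see \cite{Ch06,OT} for the latter. The residual is measured in $\ell^1$ so that the dual vectors have small entries.

\begin{lem}\label{l:compare}
Fix $b,\zeta>0$. There are constants $q,c>0$ and, for each $T\in\mc F$, a partition of $T$ into at most $q$ blocks, such that the following holds for large $N$. Let $|E|\le C_1+2$, let $\mc U$ be a non empty deterministic compact subset of $\{u\in\C^T:\|u\|\le1,\ \|u\|_\infty\le b/\sqrt W\}$, and set $\Gamma(Y)=\min_{u\in\mc U}W^{-1/2}\|(Y-E)u\|_1$. Then
$$\p\big(\Gamma(H_T)<\E\Gamma(H')-\zeta\big)\le e^{-cW}.$$
\end{lem}

\begin{proof}
\emph{First step: the partition.} The weak regularity lemma of Frieze and Kannan \cite{FK} states the following. For any $n\times n$ matrix $Q$ with entries in $[-1,1]$ and any $\gamma>0$, there is a partition of the indices, with a number of blocks bounded in terms of $\gamma$, such that the block average $Q'$ of $Q$ satisfies $|\sum_{x,y}(Q-Q')_{xy}a_xa'_y|\le\gamma n^2$ for all $a,a'\in[-1,1]^n$. Block averaging does not increase this norm, so refining the partition at most doubles the error. We apply this to $WS_T$, $W\re R_T$ and $W\im R_T$, and take a common refinement. For any fixed $\gamma>0$, we obtain a partition with a bounded number of blocks such that, for all $a,a'\in\C^T$,
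\begin{equation}\label{e:cut}
\Big|\sum_{x,y\in T}(Q-Q')_{xy}a_xa'_y\Big|\le\gamma W\|a\|_\infty\|a'\|_\infty,\qquad Q\in\{S,R\}.
\end{equation}

\emph{Second step: smoothing.} Let $\mc W=\{w\in\C^T:\|w\|_\infty\le W^{-1/2}\}$, which lies in the Euclidean ball of radius $\sqrt K$. Then
$$\Gamma(Y)=\min_{u\in\mc U}\max_{w\in\mc W}X_{uw},\qquad X_{uw}=\re\ip w{(Y-E)u}.$$
For $\nu>0$, choose Euclidean $\nu$-nets inside $\mc U$ and $\mc W$, each with at most $\exp(C_\nu W)$ points. With $\beta=\varkappa W$ and sums running over the nets, put
$$F(Y)=-\frac1\beta\log\sum_u\Big(\sum_w\exp(\beta X_{uw})\Big)^{-1}.$$
By Lemma \ref{l:norm}, $\E\|H_T\|$ and $\E\|H'\|$ are bounded independently of the partition. Hence
\begin{equation}\label{e:smooth}
\E|F(Y)-\Gamma(Y)|\le C\nu+2C_\nu/\varkappa,\qquad Y\in\{H_T,H'\}.
\end{equation}
View $F$ as a function of the variables $X_{uw}$. For $j=1,2,3$, the absolute values of its partial derivatives of order $j$ add up to at most $C\beta^{j-1}$. This is standard for the function $\beta^{-1}\log\sum_i\exp(\beta x_i)$, and it passes to $F$ by the chain rule.

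\emph{Third step: replacement.} Let $H''$ be a Gaussian Hermitian matrix with independent centered entries, whose real and imaginary parts have the same covariances as those of $H_T$. The coefficient of each entry of $Y$ in $X_{uw}$ is at most $2b/W$. Replacing the entries one at a time and using Taylor's formula, we get
\begin{equation}\label{e:lind}
|\E F(H_T)-\E F(H'')|\le C\beta^2(b/W)^3\sum_{x,y\in T}S_{xy}^{3/2}\le C\varkappa^2b^3W^{-1/2}.
\end{equation}
For $Y=H''$ and $Y=H'$, the processes $(X_{uw})$ are Gaussian with the same mean. Each of their covariances is the real part of a sum of four terms $\frac12\sum_{x,y}Q_{xy}a_xa'_y$, up to an error $O(b^2/W^2)$ from the diagonal. Here $Q$ is $S$ or $R$ for $H''$, and $S'$ or $R'$ for $H'$. The vectors $a,a'$ are the same for both matrices, and $\|a\|_\infty\|a'\|_\infty\le b^2/W^2$. By \eqref{e:cut}, the covariances differ by at most $Cb^2(\gamma/W+W^{-2})$. Gaussian interpolation and the bound on second derivatives yield
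\begin{equation}\label{e:interp}
|\E F(H'')-\E F(H')|\le C\varkappa b^2(\gamma+1/W).
\end{equation}
Choose $\nu$ small, then $\varkappa$ large, then $\gamma$ small. By \eqref{e:smooth}, \eqref{e:lind} and \eqref{e:interp}, we have $|\E\Gamma(H_T)-\E\Gamma(H')|\le\zeta/2$ for large $N$.

\emph{Fourth step: concentration.} The function $\Gamma$ is $(2b/W)$-Lipschitz in each independent entry. Reveal these entries one by one. The martingale increment of $\Gamma(H_T)$ at $\{x,y\}$ is bounded by $(2b/W)(|H_{xy}|+\E|H_{xy}|)$. It is therefore conditionally sub-Gaussian, with variance proxy $Cb^2S_{xy}/W^2$. These proxies add up to at most $Cb^2K/W$, so $\p(\Gamma(H_T)<\E\Gamma(H_T)-\zeta/2)\le e^{-cW}$.
\end{proof}

\subsection{Proof of the proposition}

We choose the constants in the following order. Take $\delta$ from Corollary \ref{c:thin} for the precision $\eps$, and then $c_*$ from Lemma \ref{l:gauss}. Take $\eps'\in(0,\eps/2)$ with $\sqrt K(4C_1+6)\eps'\le c_*/4$. By Corollary \ref{c:thin}, take $b$ such that w.h.p.\ all quasimodes satisfy $\|v\|_{(W/b^2)}\le\eps'$. Finally, take $q$ and the partitions from Lemma \ref{l:compare}, with $\zeta=c_*/2$.

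For $T\in\mc F$, let $\mc U=\{u\in\mc V:\|u\|_\infty\le b/\sqrt W\}$. By Lemmas \ref{l:gauss} and \ref{l:compare} and a union bound, w.h.p.
\begin{equation}\label{e:gap}
W^{-1/2}\|(H_T-E)u\|_1\ge c_*/2
\end{equation}
for all $T\in\mc F$, all $u\in\mc U$ and all $E\in\eps'\Z\cap[-C_1-2,C_1+2]$. The blocks of all our partitions form a small family, and $\|S^{k_0}\one_{T_a}\|_\infty\le|T_a|/W'$ by \eqref{e:Wprime}. So by Proposition \ref{p:fixed}, w.h.p., for all quasimodes and all blocks,
\begin{equation}\label{e:blocks}
\|v_{T_a}\|\le(|T_a|/W')^{1/2}+\eps'/\sqrt q.
\end{equation}

Work on the intersection of these events with $\{\|H\|\le C_1\}$. Suppose that $\|v_T\|_{(L)}>\sqrt{\Phi(s)}+12\eps$ for some quasimode $v$ and some $T\in\mc F$. Set to zero the coordinates of $v_T$ of modulus larger than $b/\sqrt W$; there are at most $W/b^2$ of them. Then, where needed, scale the part on $T_a$ down to norm $(|T_a|/W')^{1/2}$. By the choice of $b$ and \eqref{e:blocks}, the resulting vector $u$ satisfies $\|u-v_T\|\le2\eps'\le\eps$. As $|u_x|\le|v_x|$ for all $x$, it follows that $u\in\mc U$.

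Choose $E$ in the grid with $\|(H-E)v\|\le2\eps'$. We have
$$(H_T-E)u=(H_T-E)(u-v_T)+((H-E)v)_T-(Hv_{T^c})_T.$$
Since $\|y\|_1\le\sqrt{KW}\|y\|$ for $y\in\C^T$, Lemma \ref{l:leak} gives
$$W^{-1/2}\|(H_T-E)u\|_1\le\sqrt K(4C_1+6)\eps'+o(1)\le c_*/4+o(1),$$
where $o(1)$ tends to zero in probability, uniformly in $v$ and $T$. W.h.p.\ this contradicts \eqref{e:gap}, and the proposition follows.\qed

\section{Appendix: technical results}

\begin{lem}\label{l:norm}
{\rm(a)} Let $\tilde S$ be a symmetric matrix of size at most $N$, with entries in $[0,1/W]$ and row sums at most $1$. Fix $C_2>0$ and $\theta\in(0,1]$. Let $Y$ be Hermitian with independent centered entries such that $\E|Y_{xy}|^{2j}\le\theta(C_2j\tilde S_{xy})^j$ for all $j\ge1$. Then, with $C$ depending only on $C_2$, we have $\E\|Y\|\le C\sqrt\theta$ for large $N$, and $\|Y\|\le C\sqrt\theta$ w.h.p.

{\rm(b)} For any $\zeta>0$, there are a constant $M$ and a Hermitian matrix $\hat H$ with independent centered entries such that $\E|\hat H_{xy}|^2=S_{xy}$, $|\hat H_{xy}|\le M\sqrt{S_{xy}}$, and $\|H-\hat H\|\le\zeta$ w.h.p.
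\end{lem}

\begin{proof}
(a) Let $p=\lceil\log N\rceil$. By Markov's inequality, it suffices to bound $(\E\|Y\|^{2p})^{1/2p}$. By symmetrization we may multiply the entries of $Y$ by independent signs, at the cost of a factor $2$. Let $Z$ be the real symmetric matrix with entries $\tilde S_{xy}^{1/2}\chi_{xy}g_{xy}$, where the $\chi_{xy}$ are Bernoulli variables of mean $\theta$ and the $g_{xy}$ are standard Gaussian, all independent. As $j^j\le e^j(2j-1)!!$, a term by term comparison gives $\E\Tr Y^{2p}\le(eC_2)^p\,\E\Tr Z^{2p}$.

Bandeira and van Handel \cite[Theorem 1.1]{BvH} proved that a real symmetric matrix of size at most $N$ with independent centered Gaussian entries has expected norm at most $C(\sigma+\sigma_*\sqrt{\log N})$. Here $\sigma^2$ is the largest row sum of the variances and $\sigma_*^2$ is the largest variance. Together with Gaussian concentration, this gives, conditionally on $\chi$,
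$$\big(\E[\Tr Z^{2p}\mid\chi]\big)^{1/2p}\le C\big(\sigma_\chi+\sqrt{p/W}\big),\qquad\sigma_\chi^2=\max_x\sum_y\tilde S_{xy}\chi_{xy}\le1.$$
By Hoeffding's inequality, $\p(\sigma_\chi^2>2\theta)\le Ne^{-2\theta^2W}$. Since $W\gg\log N$, we get $(\E\sigma_\chi^{2p})^{1/2p}\le\sqrt{2\theta}+o(1)$, and (a) follows.

(b) When $S_{xy}>0$, write $H_{xy}=\sqrt{S_{xy}}\,\xi_{xy}$. Let $\hat\xi_{xy}$ be the variable $\xi_{xy}\one_{|\xi_{xy}|\le r}$, centered and normalized to variance one, and let $\hat H_{xy}=\sqrt{S_{xy}}\,\hat\xi_{xy}$. For large $r$ we have $|\hat\xi_{xy}|\le4r$. The differences $\Delta=\xi_{xy}-\hat\xi_{xy}$ are centered and sub-Gaussian uniformly in $r$, and $\E|\Delta|^2\to0$ uniformly as $r\to\infty$. Since $\E|\Delta|^{2j}\le(\E|\Delta|^2\,\E|\Delta|^{4j-2})^{1/2}$, part (a) applies to $H-\hat H$ with $C_2$ fixed and $\theta$ arbitrarily small.
\end{proof}

\begin{lem}\label{l:incr}
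Fix $M>0$ and $z\in\C\setminus\R$. Let $H$ and, for each unordered pair $e$, $H^e$ be Hermitian matrices whose $(x,y)$ entries are bounded by $M\sqrt{S_{xy}}$. Suppose that $H^e$ differs from $H$ only at $e$, and let $G,G^e$ be their resolvents at $z$. Then, for any matrix $Q$,
$$\sum_e|\Tr Q(G^e-G)|^2\le\frac{C(M,z)}W\,(\Tr|Q|)^2.$$
\end{lem}

\begin{proof}
By the singular value decomposition and Minkowski's inequality, we may take $Q=wu^*$ with $u,w$ unit vectors. Let $a=G^*u$, $b=Gw$, $e=\{x,y\}$ and $\Delta=H^e-H$. From $G^e-G=-G\Delta G+G\Delta G^e\Delta G$, we get
$$|\ip u{(G^e-G)w}|\le C\sqrt{S_{xy}}\,\big(|a_xb_y|+|a_yb_x|\big)+CS_{xy}\big(|a_xb_x|+|a_yb_y|\big).$$
We square and sum over $e$, using $S_{xy}\le1/W$ and $\sum_yS_{xy}^2\le1/W$. The result is at most $C\|a\|^2\|b\|^2/W$.
\end{proof}

\end{document}
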